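\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{para}[lem]{}
\newtheorem{ex}[lem]{Example}
\newtheorem{construction}[lem]{Construction}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Aus}{\mathcal{A}}
\newcommand{\Graph}{\mathsf{\Gamma}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\rhom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tri}{\trianglelefteq}
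\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Metric spaces of semidualizing complexes]{Every finite connected graph is an open ball of semidualizing complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frankild and Sather-Wagstaff put a metric on the set $\s(R)$ of semidualizing complexes over a local ring $R$ and determined when it has a nontrivial open ball. We prove that every finite connected graph, with edges of length $8$, is isometric to such a ball for some Artinian ring $R$. We also prove that every positive integer is the cardinality of some $\s(R)$, and that the reflexivity ordering restricts to arbitrary finite acyclic relations. Thus $|\s(R)|$ need not be a power of $2$, and the ordering need not be transitive. The same construction shows that base change can shrink distances, and that local homomorphisms of finite G-dimension are not closed under composition.
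\end{abstract}

\maketitle

\section*{Introduction}

A local ring can carry several duality theories. Two familiar ones are given by the ring itself and by a dualizing complex. The semidualizing complexes of Christensen~\cite{C} include both, and they arise in the work of Avramov and Foxby~\cite{AF} on homomorphisms of finite G-dimension.

Let $\s(R)$ be the set of their shift-isomorphism classes over a local ring $R$, and write $[K]\tri[L]$ when $L$ is $K$-reflexive. Frankild and Sather-Wagstaff~\cite{FS} used this relation and the growth of Betti numbers to make $\s(R)$ a metric space; see~\ref{metric}. They proved that $\s(R)$ has an open ball other than a point and the whole space exactly when $|\s(R)|\geq 3$.

Nasseh and Sather-Wagstaff~\cite{NS} later showed that $\s(R)$ is finite. In the complete computations known to us, such as those of~\cite{Sdiv}, it is a Boolean lattice. Sather-Wagstaff asked whether $|\s(R)|$ is always a power of $2$~\cite[(1.1)]{Slow} and whether $\tri$ is always transitive~\cite[(1.22)]{Sbass}. Assuming transitivity and building on work of Gerko~\cite{G}, it is shown in~\cite[(1.2)]{Slow} that a chain of length $n$ forces $|\s(R)|\geq 2^n$.

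We show that the Boolean examples are far from typical. Our main result, proved in Theorem~\ref{balls}, strengthens the nontriviality of the metric to a universality statement.

\medskip

\noindent\textbf{Theorem A.}
\textit{Let $k$ be a field and $G$ a finite connected graph with path metric $d_G$. There is a finite-dimensional local $k$-algebra $R$ such that an open ball of $\s(R)$ is isometric to $(G,8d_G)$. Hence, if $(X,d)$ is any finite metric space with integer distances, then $(X,8d)$ embeds isometrically in $\s(R)$ for some such $R$.}

\medskip

The next two results, Corollary~\ref{card} and Theorem~\ref{order}, answer both of the questions above in the negative and say exactly what can happen instead.

\medskip

\noindent\textbf{Theorem B.}
\textit{Every positive integer equals $|\s(R)|$ for some one-dimensional Cohen--Macaulay local ring $R$. The values taken on Artinian rings, and also those taken on rings with a dualizing complex, are precisely $1$ and the positive even integers.}

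\medskip

\noindent\textbf{Theorem C.}
\textit{A finite directed graph is the graph of the strict reflexivity relation on a subset of some $\s(R)$ if and only if it has no directed cycle. One can take $R$ Artinian. In particular, $\tri$ need not be transitive.}

\medskip

The proofs have two ingredients. The first is a classification, Theorem~\ref{classify}.

\medskip

\noindent\textbf{Theorem D.}
\textit{Let $A$ be an Artinian local ring, $N$ a faithful finite $A$-module, and $R=A\ltimes N$. The semidualizing $R$-modules are the modules $C\otimes_AR$ and their Matlis duals, where $C$ runs through the semidualizing $A$-modules whose Auslander class contains $N$.}

\medskip

The second, in Section~\ref{secper}, is a ring $A$ with $2^n$ semidualizing modules over which one can prescribe freely which of the nontrivial Auslander classes contain $N$. It is built from tensor products of one periodic exact complex and its dual, which is not exact.

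Trivial extensions have been used before both to study rings with nontrivial semidualizing modules~\cite{JLS,Sdiv} and to obstruct the vanishing of Tor~\cite{AINS}. The case of Theorem~D that comes from iterated extensions of a field by free modules goes back to~\cite{Sdiv}; see~\cite[(5.2)]{FS}. Exact complexes of finite free modules with nonexact dual over commutative Artinian rings were found by Jorgensen and \c{S}ega~\cite{JS}. We need a periodic one, so that the tensor products have finite rank. Periodic complexes of infinite rank over tensor products of algebras occur in the work of Dai and Hu~\cite{DH} on non-Noetherian coherent rings.

Section~\ref{secchange} treats change of rings. It was left open in~\cite[\S4]{FS} whether base change can strictly decrease a distance; Theorem~\ref{shrink} shows that it can do so by an arbitrarily large factor. Theorem~\ref{compose} gives a negative answer to the composition question of Avramov and Foxby~\cite[(4.8)]{AF}. Section~\ref{secex} contains two concrete examples.

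\section{Complexes} \label{secback}

Here we fix notation and state the known results that we use.

\medskip
\noindent\emph{Rings are commutative, Noetherian and local. Modules are finitely generated unless we say otherwise.}

\begin{para} \label{curv}
Call an $R$-complex $X$ \emph{admissible} if each $\HH_i(X)$ is finitely generated and $\HH_i(X)=0$ for $i\ll0$. Isomorphisms in the derived category are written $\simeq$. If $X,Y\not\simeq 0$ are admissible, with lowest nonzero homology in degrees $i$ and $j$, then
\[ \HH_{i+j}(X\lotimes_RY)\cong\HH_i(X)\otimes_R\HH_j(Y)\neq0. \]
With $k$ the residue field, the Poincar\'e series of $X$ is $P^R_X=\sum_i\dim_k\HH_i(X\lotimes_Rk)\,t^i$. It is multiplicative on derived tensor products and is unchanged by derived base change along a local homomorphism.

The \emph{curvature} of a Laurent series $\sum a_it^i$ with nonnegative integer coefficients is $\limsup\sqrt[i]{a_i}$. It respects coefficientwise inequalities. The curvature of a sum or product of two nonzero series is the larger of their curvatures; see~\cite[(1.2)]{FS}. Set $\curv_R(X)=\curv(P^R_X)$.
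\end{para}

\begin{para} \label{metric}
A complex $K$ with finitely generated total homology is \emph{semidualizing} if the homothety $R\to\rhom_R(K,K)$ is an isomorphism. Over a Cohen--Macaulay ring it is a shift of a module~\cite[(3.7)]{C}, and we then represent its class $[K]\in\s(R)$ by that module. One writes $[K]\tri[L]$ if $\rhom_R(L,K)$ has bounded homology and the biduality map $L\to\rhom_R(\rhom_R(L,K),K)$ is an isomorphism.

The directed graph $\Graph(R)$ has vertex set $\s(R)$ and an edge $[K]\to[L]$ for each relation $[K]\tri[L]$ between distinct classes. This edge has \emph{length} $\curv_R(\rhom_R(L,K))$. The distance $\dist_R$ between two vertices is the infimum of the lengths of the paths joining them, where edges may be traversed in either direction. It is a metric by~\cite[(2.5),(2.9)]{FS}.
\end{para}

\begin{para} \label{factor}
For semidualizing complexes $K,L$ one has $[K]\tri[L]$ if and only if $K\simeq L\lotimes_RX$ for a semidualizing complex $X$, and then $X\simeq\rhom_R(L,K)$. See~\cite[(1.8),(1.9)]{FS} for one implication, and~\cite[(3.5)]{G} or~\cite[(1.3),(4.8)]{FST} for the other. If $R$ is Cohen--Macaulay and $K,L$ are modules, then so is $X$, by~\ref{curv}.
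\end{para}

\begin{para} \label{dagger}
Let $R$ be Artinian, let $D_R$ be the injective hull of its residue field, and set $K^\dagger=\Hom_R(K,D_R)$. If $K$ is semidualizing, then so is $K^\dagger$, and $K\lotimes_RK^\dagger\simeq D_R$. Moreover, $[K]\tri[L]$ if and only if $[L^\dagger]\tri[K^\dagger]$, and $\rhom_R(L,K)\simeq\rhom_R(K^\dagger,L^\dagger)$; see~\cite[(1.8),(1.9)]{FS} and the proof of~\cite[(3.1)]{FS}. With~\ref{factor} this gives, for semidualizing modules $K,L,X$,
\[ K\simeq L\lotimes_RX\iff X^\dagger\simeq K^\dagger\lotimes_RL. \]
\end{para}

\begin{para} \label{auslander}
Let $A$ be Artinian and $C$ a semidualizing $A$-module. The \emph{Auslander class} $\Aus_C$ consists of the $A$-modules $N$, finitely generated or not, such that $\Tor^A_{>0}(C,N)=0=\Ext_A^{>0}(C,C\otimes_AN)$ and the natural map $N\to\Hom_A(C,C\otimes_AN)$ is bijective. It contains all free modules and is closed under direct sums and summands. By the long exact sequences, it contains the kernel of any surjection between two of its members.

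For a local homomorphism $A\to R$, adjunction identifies the homothety of $C\lotimes_AR$ with the natural map $R\to\rhom_A(C,C\lotimes_AR)$; compare~\cite[\S5]{C}. This has two consequences.
\begin{enumerate}[\quad(a)]
\item If $R\in\Aus_C$, then $C\lotimes_AR\simeq C\otimes_AR$ is a semidualizing $R$-module.
\item Let $R=A\ltimes N$ and let $Y$ be an $A$-complex. If $Y\lotimes_AR$ is isomorphic to a semidualizing $R$-module, then $Y$ is isomorphic to a semidualizing $A$-module and $N\in\Aus_Y$.
\end{enumerate}
For (b), note that $Y\lotimes_AR\simeq Y\oplus(Y\lotimes_AN)$ over $A$, so both summands are modules. The natural map is then the direct sum of $A\to\rhom_A(Y,Y)$ and $N\to\rhom_A(Y,Y\lotimes_AN)$.
\end{para}

\section{Trivial extensions} \label{sectriv}

\noindent\emph{In this section $(A,\m,k)$ is Artinian, $N$ is a nonzero $A$-module, and $R=A\ltimes N$.}

\medskip

Thus $R=A\oplus N$ with $N^2=0$, and its maximal ideal is $\n=\m\oplus N$. We grade $R$ by giving $A$ \emph{weight} $0$ and $N$ weight $1$.

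\begin{para} \label{cone}
For an $A$-complex $C$ set $\wt C=C\lotimes_AR$, and put
\[ \s_N(A)=\{[C]\in\s(A)\mid N\in\Aus_C\}. \]
A semidualizing $R$-module $K$ is \emph{extended} if $K\simeq\wt C$ for some $C$. Then $C\simeq K/NK$, so by~\ref{auslander} the extended classes are in bijection with $\s_N(A)$. We call $K$ \emph{coextended} if $K^\dagger$ is extended.

Let $X=X_{(0)}\oplus X_{(1)}$ be a graded $R$-module in weights $0$ and $1$. Define $U(X)$ to be the cone of the natural morphism of graded complexes $X_{(0)}\lotimes_AR\to X$. It is exact in weight $0$. Hence it is quasi-isomorphic to its subcomplex of weight $1$, which is the cone of $X_{(0)}\lotimes_AN\to X_{(1)}$ and is annihilated by $N$.
\end{para}

The following is a form of the classical formula for Poincar\'e series over an algebra retract; see Herzog~\cite{H}.

\begin{lem} \label{poincare}
For $X$ as in~\ref{cone} one has
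\[ P^R_X=P^A_{X_{(0)}}+\frac{P^A_{U(X)}}{1-tP^A_N}. \]
Also, $\curv_A(U(X))\leq\max\{\curv_A(X_{(0)}),\curv_A(X_{(1)}),\curv_A(N)\}$.
\end{lem}

\begin{proof}
Let $Y$ be an admissible $A$-complex, placed in weight $w$ and viewed over $R$ through $R\to A$. Apply $-\lotimes_Rk$ to the triangle $Y\lotimes_AN\to Y\lotimes_AR\to Y\to$. The first term acquires homology in weights greater than $w$, and the second in weight $w$ only. So the map between them is zero in homology, and $P^R_Y=P^A_Y+tP^R_{Y\lotimes_AN}$. Iteration gives $P^R_Y=P^A_Y/(1-tP^A_N)$.

The same comparison of weights, applied to the triangle defining $U(X)$, gives $P^R_X=P^A_{X_{(0)}}+P^R_{U(X)}$. The formula follows. The inequality comes from the description of $U(X)$ as a cone over $A$.
\end{proof}

It is a known principle that rigid modules can be graded; see, for instance, \cite{KMV}. We need control of the weights, and give a direct proof valid in every characteristic.

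\begin{lem} \label{grading}
Assume that $N$ is faithful. Then $D_R/ND_R\cong\Hom_A(N,D_A)$, and every semidualizing $R$-module $K$ has a grading $K=K_{(0)}\oplus K_{(1)}$ with $K_{(1)}=NK$.
\end{lem}

\begin{proof}
We have $D_R=\Hom_A(R,D_A)=\Hom_A(N,D_A)\oplus D_A$, where $n\in N$ acts by $n(f,z)=(0,f(n))$. An element of $A$ that kills all the $f(n)$ kills $N$ and so is zero. By Matlis duality the $f(n)$ generate $D_A$. Thus $ND_R=D_A$, which proves the first assertion and grades $D_R$.

The map $\theta\colon R\to R$, $\theta(a+n)=n$, is an $A$-linear derivation. A \emph{connection} on an $R$-module $X$ is an additive map $\nabla\colon X\to X$ with $\nabla(rx)=\theta(r)x+r\nabla(x)$. It is $A$-linear and preserves both $NX$ and $\n X$, so it induces a $k$-linear endomorphism of $X/\n X$.

The rule $r(x,x')=(rx,rx'+\theta(r)x)$ makes $K\oplus K$ an extension of $K$ by $K$. It splits because $\Ext^1_R(K,K)=0$, and a splitting has the form $x\mapsto(x,\nabla x)$ with $\nabla$ a connection. Likewise $K^\dagger$ has a connection $\nabla'$. Then $\nabla\otimes1+1\otimes\nabla'$ is a well-defined connection on $K\otimes_RK^\dagger\cong D_R$. The projection of $D_R$ onto $D_A$ is another connection, and it induces zero on $D_R/\n D_R$. The difference of the two is $R$-linear, hence is multiplication by an element of $R$.

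Let $f$ and $g$ be the maps induced by $\nabla$ and $\nabla'$ modulo $\n$. We have shown that $f\otimes1+1\otimes g$ is a scalar on $(K/\n K)\otimes_k(K^\dagger/\n K^\dagger)$. Choose a vector $v$ in the second factor and a linear form $\lambda$ with $\lambda(v)=1$. Evaluating on $x\otimes v$ and applying $1\otimes\lambda$ shows that $f$ is a scalar. After subtracting an element of $A$ from $\nabla$, we may assume $\nabla(K)\subseteq\m K+NK$.

Since $\m$ is nilpotent, $\nabla^j(K)\subseteq NK$ for $j\gg0$. For $n\in N$ and $x\in K$ one has $(\nabla-1)(nx)=n\nabla(x)$, and therefore $(\nabla-1)^j(nx)=n\nabla^j(x)=0$. So $\nabla$ is bijective on $NK$, and $\nabla^j(K)=NK$. Fitting's lemma gives a decomposition of $A$-modules $K=\operatorname{Ker}(\nabla^j)\oplus NK$ for $j\gg0$. This is the desired grading.
\end{proof}

Part (b) below contains Theorem D.

\begin{thm} \label{classify}
Assume that $N$ is faithful.
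\begin{enumerate}[\quad\rm(a)]
\item If $L,X$ are semidualizing $R$-modules with $\Tor^R_{>0}(L,X)=0$, then $L$ or $X$ is extended.
\item Every semidualizing $R$-module is extended or coextended.
\item If $N$ is decomposable, then none is both, and so $|\s(R)|=2|\s_N(A)|$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Grade $L$ and $X$ as in Lemma~\ref{grading} and consider the morphisms
\[ L\lotimes_RX\to U(L)\lotimes_RX\to U(L)\lotimes_RU(X). \]
Their cones are shifts of $L_{(0)}\lotimes_AX$ and $U(L)\lotimes_AX_{(0)}$, which have homology in weights $0$ and $1$ only. So both morphisms induce isomorphisms on homology of weight $2$. The only homology of the first complex is $L\otimes_RX$. This module is generated in weight $0$, so it vanishes in weight $2$.

If neither $U(L)$ nor $U(X)$ were exact, then by~\ref{curv} the lowest homology of the third complex would be a nonzero tensor product of two modules of weight $1$. It would have weight $2$, a contradiction. Hence $L\simeq\wt{L_{(0)}}$ or $X\simeq\wt{X_{(0)}}$.

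(b) Apply (a) to $K$ and $K^\dagger$, using~\ref{dagger}.

(c) If $K$ and $K^\dagger$ are both extended, then so is $D_R\simeq K\lotimes_RK^\dagger$. By Lemma~\ref{grading} this means that $D_R\cong\Hom_A(N,D_A)\otimes_AR$. Since $D_R$ is indecomposable, so is $N$.
\end{proof}

We next find the edges of $\Graph(R)$.

\begin{prop} \label{edges}
Assume that $N$ is faithful and decomposable, and let $[B],[C]$ be in $\s_N(A)$.
\begin{enumerate}[\quad\rm(a)]
\item Each of the relations $[\wt B]\tri[\wt C]$ and $[\wt C^\dagger]\tri[\wt B^\dagger]$ holds if and only if $B\simeq C\lotimes_AE$ for some $[E]\in\s_N(A)$. The corresponding edges have length $\curv_A(E)$.
\item One has $[\wt B^\dagger]\tri[\wt C]$ if and only if $B\lotimes_AC$ is semidualizing with class in $\s_N(A)$. The length of this edge is at least the minimal number of generators of $N$.
\item The relation $[\wt B]\tri[\wt C^\dagger]$ never holds.
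\end{enumerate}
\end{prop}

\begin{proof}
We claim that if $K\simeq L\lotimes_RX$ for semidualizing modules $K,L,X$ with $K$ extended, then $L$ and $X$ are extended. By Theorem~\ref{classify}(a) and symmetry we may assume $X=\wt E$, so that $K\simeq L\lotimes_AE$. Grade $L$ as in Lemma~\ref{grading}. Over $A$, the complex $L_{(0)}\lotimes_AE$ is a summand of $K$, so it is isomorphic to the module $L_{(0)}\otimes_AE\cong K/NK$. As $K$ is extended, both the source and the target of
\[ (L_{(0)}\lotimes_AR)\lotimes_AE\to L\lotimes_AE \]
are isomorphic to $K$. This morphism is surjective on $\HH_0$, because $L_{(0)}$ generates $L$. Since $K$ has finite length, it is an isomorphism. Thus $U(L)\lotimes_AE\simeq0$, and $U(L)\simeq0$ by~\ref{curv}. This proves the claim.

Part (c) follows from the claim, \ref{factor}, and Theorem~\ref{classify}(c).

By the claim and~\ref{factor}, the relation $[\wt B]\tri[\wt C]$ means that $\wt B\simeq\wt C\lotimes_R\wt E$ with $[E]\in\s_N(A)$. Base change along $R\to A$ and $A\to R$ shows that this is equivalent to $B\simeq C\lotimes_AE$. The length is $\curv_R(\wt E)=\curv_A(E)$, and~\ref{dagger} gives the rest of (a).

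By~\ref{factor} and~\ref{dagger}, one has $[\wt B^\dagger]\tri[\wt C]$ if and only if $\wt B\lotimes_R\wt C\simeq X^\dagger$ for a semidualizing module $X$, and the length is then $\curv_R(X)$. The criterion in (b) now comes from~\ref{auslander}. Here $X$ is coextended, hence not extended. With the grading of Lemma~\ref{grading} we therefore have $U(X)\not\simeq0$. Lemma~\ref{poincare} gives $\curv_R(X)\geq\curv(1/(1-tP^A_N))\geq P^A_N(0)$.
\end{proof}

\section{Periodic complexes and Auslander classes} \label{secper}

\noindent\emph{From now on $k$ is a field and $\otimes$ means $\otimes_k$. An \emph{algebra} is a finite-dimensional local $k$-algebra with residue field $k$.}

\medskip

Over an algebra, Matlis duality is $\Hom_k(-,k)$. If $C$ and $C'$ are semidualizing over algebras $A$ and $A'$, the K\"unneth formula shows that $C\otimes C'$ is semidualizing over $A\otimes A'$, with Poincar\'e series $P^A_CP^{A'}_{C'}$.

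A \emph{periodic complex} is a $\mathbb Z/2$-graded complex. We also regard it as a $\mathbb Z$-graded complex of period two. Tensor products of periodic complexes are always formed in the $\mathbb Z/2$-graded sense, with the usual sign rule, so finite rank is preserved. Complexes of vector spaces split, so $\HH(T\otimes T')\cong\HH(T)\otimes\HH(T')$.

\begin{construction} \label{lambda}
Set
\[ Q_0=k[x_{11},x_{12},x_{21},x_{22}]/(x_{11},x_{12},x_{21},x_{22})^2
\quad\text{and}\quad Q=Q_0[\eps]/(\eps^2). \]
Let $W$ be the $Q$-module with $k$-basis $e_1,e_2,f_1,f_2$ and action
\[ x_{ij}e_l=\delta_{il}f_j,\qquad x_{ij}f_l=0,\qquad \eps W=0. \]
For an integer $s\geq1$ put $\Lambda=\Lambda(s)=Q\ltimes(Q^s\oplus W)$.

The $2\times2$ matrix $\phi=(x_{ij})$ and its transpose $\phi^{\mathsf T}$ have square zero. Let $T^+$ be the periodic complex
\[ \cdots\to\Lambda^2\xrightarrow{\eps+\phi}\Lambda^2\xrightarrow{\eps-\phi}\Lambda^2\xrightarrow{\eps+\phi}\Lambda^2\to\cdots \]
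and define $T^-$ in the same way with $\phi^{\mathsf T}$ in place of $\phi$.
\end{construction}

\begin{lem} \label{exact}
The complexes $T^+$ and $D_\Lambda\otimes_\Lambda T^-$ are exact. The complexes $T^-$ and $D_\Lambda\otimes_\Lambda T^+$ are not.
\end{lem}

\begin{proof}
Up to indexing, $D_\Lambda\otimes_\Lambda T^{\pm}$ is the $k$-dual of $T^{\mp}$, so it suffices to treat $T^+$ and $T^-$. Their matrices have entries in $Q$, and $\Lambda=Q^{s+1}\oplus W$ as a $Q$-module. We examine the summands separately.

Let $\mathfrak a\subset Q$ be the ideal generated by the $x_{ij}$. Both $\mathfrak a$ and $Q/\mathfrak a$ are killed by the $x_{ij}$ and are free over $k[\eps]/(\eps^2)$. Hence both complexes are exact with coefficients in $\mathfrak a$ and in $Q/\mathfrak a$, and so with coefficients in $Q$.

On $W^2$ the differentials are $\pm\phi$ and $\pm\phi^{\mathsf T}$, respectively. They vanish on $V=(kf_1+kf_2)^2$. For $w=(w_1,w_2)$ with $w_j=\sum_la_{jl}e_l$ one computes
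\[ (\phi w)_i=\sum_jx_{ij}w_j=\sum_ja_{ji}f_j,\qquad
(\phi^{\mathsf T}w)_i=\sum_jx_{ji}w_j=(a_{11}+a_{22})f_i. \]
So $\phi$ has kernel and image $V$, whereas $\phi^{\mathsf T}$ has rank $1$ on the $8$-dimensional space $W^2$.
\end{proof}

Let $c(s)$ be the larger root of $z^2-(s+6)z+4s$. This polynomial is positive at $0$ and negative at $4$ and at $s$. So both roots are positive and $c(s)>\max\{4,s\}$. Note that $c(4)=8$.

\begin{lem} \label{product}
Let $\Lambda=\Lambda(s)$.
\begin{enumerate}[\quad\rm(a)]
\item For every algebra $A$, the semidualizing $A\otimes\Lambda$-modules are the modules $C\otimes\Lambda$ and $C\otimes D_\Lambda$ with $[C]\in\s(A)$.
\item One has $\curv_\Lambda(D_\Lambda)=c(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $A\otimes Q_0=A\ltimes A^4$ and $A\otimes Q=(A\otimes Q_0)\ltimes(A\otimes Q_0)$. Since $k[\eps]/(\eps^2)$ is self-dual, two applications of Theorem~\ref{classify}(b) show that each semidualizing $A\otimes Q$-module has the form $C\otimes Q$ or $C\otimes D_Q$ with $[C]\in\s(A)$.

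Over $Q_0$ the first syzygies of $D_{Q_0}$ and $W$ are $k^{15}$ and $k^6$. As $D_Q\cong D_{Q_0}\otimes_{Q_0}Q$, we get
\[ \Tor_2^{A\otimes Q}(C\otimes D_Q,A\otimes W)\cong C\otimes\Tor_2^{Q_0}(D_{Q_0},W)\neq0. \]
Thus $A\otimes W\notin\Aus_{C\otimes D_Q}$. Now $A\otimes\Lambda$ is the trivial extension of $A\otimes Q$ by the faithful module $A\otimes(Q^s\oplus W)$. By Theorem~\ref{classify}(b), its semidualizing modules are the $C\otimes\Lambda$ and their duals $C^\dagger\otimes D_\Lambda$.

(b) One has $P^Q_k=1/((1-t)(1-4t))$. By induction on length, every $Q$-module has curvature at most $4$. Also $P^{Q_0}_W=2+6t/(1-4t)$, and so $P^Q_W=P^{Q_0}_W/(1-t)=2/(1-4t)$. For $N=Q^s\oplus W$ the series
\[ \frac1{1-tP^Q_N}=\frac{1-4t}{1-(s+6)t+4st^2} \]
has curvature $c(s)>4$. By Theorem~\ref{classify}(c) the module $D_\Lambda$ is not extended, so $U(D_\Lambda)\not\simeq0$. Now apply Lemma~\ref{poincare}.
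\end{proof}

\begin{lem} \label{test}
Let $C$ be a semidualizing module over an algebra $A$, and let $T$ be an exact periodic complex of finite free $A$-modules. Then $M=\coker(T_1\to T_0)$ lies in $\Aus_C$ if and only if $C\otimes_AT$ is exact.
\end{lem}

\begin{proof}
For $i\geq1$ one has $\Tor_i^A(C,M)=\HH_i(C\otimes_AT)$. By periodicity, $M\in\Aus_C$ forces $C\otimes_AT$ to be exact.

Conversely, assume that it is exact, so that these Tor modules vanish. Put $Z_i=\coker(T_{i+1}\to T_i)$. The sequences
\[ 0\to Z_i\to T_{i-1}\to T_{i-2}\qquad\text{and}\qquad 0\to Z_{i+1}\to T_i\to Z_i\to0 \]
remain exact under $C\otimes_A-$. Next apply $\Hom_A(C,-)$. The first sequence shows that $Z_i\to\Hom_A(C,C\otimes_AZ_i)$ is bijective for all $i$. The second then gives $\Ext^1_A(C,C\otimes_AZ_{i+1})=0$ and $\Ext_A^{j+1}(C,C\otimes_AZ_{i+1})\cong\Ext^j_A(C,C\otimes_AZ_i)$ for $j\geq1$. Hence all these Ext modules vanish, and $M=Z_0\in\Aus_C$.
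\end{proof}

\begin{construction} \label{cube}
Fix positive integers $s_1,\dots,s_n$. Put $\Lambda_i=\Lambda(s_i)$ and $c_i=c(s_i)$, and set
\[ A=\Lambda_1\otimes\cdots\otimes\Lambda_n. \]
For $I\subseteq\{1,\dots,n\}$, let $C_I$ be the tensor product whose $i$th factor is $D_{\Lambda_i}$ for $i\in I$ and $\Lambda_i$ for $i\notin I$. For $J\subseteq\{1,\dots,n\}$, let $T^J$ be the tensor product whose $i$th factor is the complex $T^+$ over $\Lambda_i$ for $i\in J$, and $T^-$ for $i\notin J$. It is a periodic complex of finite free $A$-modules. Set $M_J=\coker(T^J_1\to T^J_0)$.
\end{construction}

\begin{prop} \label{select}
In the notation of~\ref{cube}, the following hold.
\begin{enumerate}[\quad\rm(a)]
\item The classes $[C_I]$ are distinct and exhaust $\s(A)$. For $I\neq\emptyset$ one has $\curv_A(C_I)=\max\{c_i\mid i\in I\}$.
\item If $I\cap J=\emptyset$, then $C_I\lotimes_AC_J\simeq C_{I\cup J}$. Otherwise $C_I\lotimes_AC_J$ is not semidualizing.
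\item The complex $C_I\otimes_AT^J$ is exact if and only if $I\neq J$.
\item For $J\neq\emptyset$, one has $M_J\in\Aus_{C_I}$ if and only if $I\neq J$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The classes are distinct because $C_I$ is free over $\Lambda_i$ exactly when $i\notin I$. The rest follows from Lemma~\ref{product} and~\ref{curv}.

(b) The first statement is the K\"unneth formula. If $i\in I\cap J$, then the product has the form $C_{\{i\}}\lotimes_AC_{\{i\}}\lotimes_AY$ with $Y$ admissible. By~\cite[(3.2)]{FS}, such a complex can be semidualizing only if $C_{\{i\}}$ is a shift of $A$, which it is not.

(c) The complex $C_I\otimes_AT^J$ is a tensor product over $k$ of $n$ periodic complexes, so it is exact if and only if one factor is exact. By Lemma~\ref{exact}, the $i$th factor is exact if and only if $i$ belongs to exactly one of $I$ and $J$.

(d) Part (c) with $I=\emptyset$ shows that $T^J$ is exact. Now combine (c) with Lemma~\ref{test}.
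\end{proof}

\section{The ordering and the metric} \label{secmetric}

We can now describe $\Graph(R)$ for a large family of rings.

\begin{thm} \label{realize}
Let $A$ be as in~\ref{cube}, and let $N$ be an $A$-module with a free summand of rank $r\geq2$. Put $R=A\ltimes N$ and $\F=\{I\mid N\in\Aus_{C_I}\}$, and set $K_I=C_I\otimes_AR$ for $I\in\F$. Then $\s(R)$ consists of the $2|\F|$ distinct classes $[K_I]$ and $[K_I^\dagger]$, and the following hold for $I,J\in\F$.
\begin{enumerate}[\quad\rm(a)]
\item Each of $[K_J]\tri[K_I]$ and $[K_I^\dagger]\tri[K_J^\dagger]$ holds if and only if $I\subseteq J$ and $J\smallsetminus I\in\F$. For $I\neq J$ these edges have length $\max\{c_i\mid i\in J\smallsetminus I\}$.
\item One has $[K_J^\dagger]\tri[K_I]$ if and only if $I\cap J=\emptyset$ and $I\cup J\in\F$. This edge has length at least $r$.
\item The relation $[K_J]\tri[K_I^\dagger]$ never holds.
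\end{enumerate}
Moreover, every family $\F$ of subsets of $\{1,\dots,n\}$ with $\emptyset\in\F$ arises in this way, for each $r\geq2$, from the module
\[ N(\F,r)=A^r\oplus\bigoplus_{J\notin\F}M_J. \]
\end{thm}

\begin{proof}
The module $N$ is faithful and decomposable. So Theorem~\ref{classify} and Proposition~\ref{edges} apply, and Proposition~\ref{select}(a),(b) translates them into the stated form. The last assertion is Proposition~\ref{select}(d).
\end{proof}

Theorems A and C come from a single choice of $\F$. Graphs are assumed to have no loops or repeated edges.

\begin{construction} \label{graphring}
Let $G$ be a finite directed graph without directed cycles. Number its vertices $1,\dots,n$ so that $i<j$ for every edge $j\to i$. Put $I_j=\{1,\dots,j\}$ and
\[ \F=\{\emptyset\}\cup\{I_1,\dots,I_n\}\cup\{I_j\smallsetminus I_i\mid j\to i\text{ is an edge of }G\}. \]
Take $s_1=8n$ and $s_2=\dots=s_n=4$ in~\ref{cube}. Set $R_G=A\ltimes N(\F,8n)$ and $v_j=[K_{I_j}]\in\s(R_G)$.
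\end{construction}

We prove Theorem C first.

\begin{thm} \label{order}
A finite directed graph $G$ is isomorphic to an induced subgraph of $\Graph(R)$ for some local ring $R$ if and only if it has no directed cycle. In that case $j\mapsto v_j$ is such an isomorphism, with $R=R_G$.
\end{thm}

\begin{proof}
Suppose that $[L_0]\tri[L_1]\tri\cdots\tri[L_m]$ with $L_m=L_0$. By~\ref{factor} we can write $L_{i-1}\simeq L_i\lotimes_RX_i$, and then $\prod_iP^R_{X_i}=1$. So each $P^R_{X_i}$ is a power of $t$, each $X_i$ is a shift of $R$, and all the $[L_i]$ coincide. Thus $\Graph(R)$ has no directed cycle.

For the converse, let $i\neq j$. By Theorem~\ref{realize}(a), one has $v_j\tri v_i$ if and only if $i<j$ and $\{i+1,\dots,j\}\in\F$. This set is nonempty, omits $1$, and determines $i$ and $j$. So it lies in $\F$ exactly when $j\to i$ is an edge.
\end{proof}

We now come to Theorem A.

\begin{thm} \label{balls}
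Let $G$ be a connected graph on the vertices $1,\dots,n$, and direct each edge toward its smaller end. In $\s(R_G)$ the open ball of radius $8n$ about $v_1$ is $\{v_1,\dots,v_n\}$, and
\[ \dist_{R_G}(v_i,v_j)=8\,d_G(i,j)\qquad\text{for all $i,j$.} \]
For each finite metric space $(X,d)$ with integer distances, $(X,8d)$ embeds isometrically in some $\s(R_G)$.
\end{thm}

\begin{proof}
Put $V=\{v_1,\dots,v_n\}$. By Theorem~\ref{order} the subgraph induced on $V$ is $G$. Its edges have length $c(4)=8$ by Theorem~\ref{realize}(a), because $1\notin I_j\smallsetminus I_i$.

Consider an edge between some $v_j$ and a vertex $u\notin V$. If $u=[K_J^\dagger]$, then the length is at least $8n$ by Theorem~\ref{realize}(b),(c). If $u=[K_J]$, then $1\notin J$. This forces $J\subseteq I_j$ with $1\in I_j\smallsetminus J$, so the length is at least $c(8n)>8n$.

Hence every path that starts in $V$ and leaves $V$ has length at least $8n$. Among the paths from $v_i$ to $v_j$ inside $V$, the least length is $8d_G(i,j)\leq8(n-1)$. This proves the formula and identifies the ball.

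Given $(X,d)$, form $G$ by joining each pair of distinct points $x,x'\in X$ by a new path with $d(x,x')$ edges. By the triangle inequality, $d_G$ restricts to $d$ on $X$.
\end{proof}

\section{Change of rings} \label{secchange}

To obtain odd cardinalities we deform $A\ltimes N$ so that only the extended modules lift. The obstruction is a non-Gorenstein formal fibre, a phenomenon discovered by Ferrand and Raynaud~\cite{FR}. We obtain one from the following theorem of Lech~\cite{L}: a complete local ring of positive depth that contains a field is the completion of a Noetherian local domain.

We also use~\cite[(4.1)]{FS}: base change along a local homomorphism $S\to R$ of finite flat dimension identifies $\Graph(S)$ with an induced subgraph of $\Graph(R)$, preserving the lengths of edges.

\begin{thm} \label{lift}
Assume that $k$ is a prime field. Let $A$, $N$ and $\F$ be as in Theorem~\ref{realize}, and let $Z$ be the first syzygy of $N$. Then $R=A\ltimes(Z\oplus N)$ is a ring as in Theorem~\ref{realize}, with the same family $\F$. There is a one-dimensional Cohen--Macaulay local ring $S$ with a regular element $y$ such that $S/yS\cong R$ and the image of $\s(S)\to\s(R)$ is $\{[K_I]\mid I\in\F\}$.
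\end{thm}

\begin{proof}
Write $0\to Z\to A^e\to N\to0$, and note that $e\geq2$. By~\ref{auslander}, an Auslander class that contains $N$ contains $Z$. This gives the first assertion.

By Lech's theorem there is a local domain $O$ with $\widehat O=(k\ltimes k^e)[\![y]\!]$. It contains the prime field $k$. Replacing $y$ by an element congruent to it modulo the square of the maximal ideal defines an automorphism of $\widehat O$, so we may assume $y\in O$. The ring $S'=A\otimes O$ is finite free over $O$. It is local of dimension one, $y$ is regular on it, and
\[ S'/y^2S'=(A\ltimes A^e)[y]/(y^2). \]
Let $S\subseteq S'$ be the preimage of the subring $A\ltimes Z$ of $S'/yS'=A\ltimes A^e$. It contains $A$ and $yS'$, and there is an exact sequence of (not necessarily finite) $A$-modules
\begin{equation} \label{seq} \tag{$*$}
0\to S\to S'\to N\to0.
\end{equation}
In particular $S'$ is finite over $S$. So $S$ is Noetherian by the Eakin--Nagata theorem~\cite{E}, and it is local of dimension one. It is Cohen--Macaulay because $y$ is a regular nonunit.

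We have $y^2S'\subseteq yS$. Modulo $y^2S'$, the ring $S$ becomes $(A\oplus Z)\oplus y(A\oplus A^e)$ and the ideal $yS$ becomes $y(A\oplus Z)$. Hence $S/yS\cong A\ltimes(Z\oplus N)=R$ as $A$-algebras.

Let $I\in\F$. Since $S'$ is free over $A$, the sequence~\eqref{seq} gives $S\in\Aus_{C_I}$. By~\ref{auslander}(a) the $S$-module $C_I\otimes_AS$ is semidualizing, and its base change to $R$ is $K_I$.

It remains to exclude a semidualizing $S$-module $L$ with $L\lotimes_SR\simeq K_I^\dagger$. Given one, the admissible complex $X=L\lotimes_S(C_I\otimes_AS)$ satisfies $X\lotimes_SR\simeq D_R$. By Nakayama's lemma and the long exact sequence for multiplication by $y$, the complex $X$ is a module, $y$ is regular on it, and $X/yX\cong D_R$. Thus $\Ext^{i+1}_S(k,X)\cong\Ext^i_R(k,D_R)$ for all $i$, and $X$ is a canonical module of $S$.

The Cohen--Macaulay domain $O$ is a quotient of $S'$, so it is finite over $S$ and also has a canonical module~\cite[(3.3.7)]{BH}. This module has rank one, and its completion is a canonical module of $\widehat O$ of rank one. Therefore $\widehat O$ is Gorenstein at its minimal prime; see~\cite[(3.3.5),(3.3.18)]{BH}. But that localization is $k(\!(y)\!)\ltimes k(\!(y)\!)^e$ with $e\geq2$, a contradiction.
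\end{proof}

Theorem B follows.

\begin{cor} \label{card}
For each $m\geq1$ there are an Artinian local ring $R$ with $|\s(R)|=2m$ and a one-dimensional Cohen--Macaulay local ring $S$ with $|\s(S)|=m$. For a local ring with a dualizing complex, the cardinality is $1$ or an even integer.
\end{cor}

\begin{proof}
Apply Theorems~\ref{realize} and~\ref{lift} to any family $\F\ni\emptyset$ with $m$ members. The last statement is known. The set $\s(R)$ is always finite~\cite{NS}. If $R$ has a dualizing complex and $|\s(R)|$ is odd, then $R$ is Gorenstein by~\cite[(3.4)]{FS}, and Gorenstein rings have $|\s(R)|=1$ by~\cite[(8.6)]{C}.
\end{proof}

Base change of finite flat dimension never increases distances~\cite[(4.2)]{FS}. The next result shows that it satisfies no Lipschitz bound in the other direction.

\begin{thm} \label{shrink}
For each $s\geq1$ there are a one-dimensional Cohen--Macaulay local ring $S$, a regular nonunit $y$, and semidualizing $S$-modules $L,L'$ such that
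\[ \dist_S([L],[L'])>2s\qquad\text{and}\qquad\dist_{S/yS}([L/yL],[L'/yL'])<38. \]
\end{thm}

\begin{proof}
Apply Theorem~\ref{lift} with $n=2$, $(s_1,s_2)=(s,4)$, $\F=\{\emptyset,\{1\},\{1,2\}\}$, and $N=A^2\oplus M$, where $M=M_{\{2\}}$. Let $L$ and $L'$ lift $K_{\{1\}}$ and $K_{\{1,2\}}$. Then $\s(S)=\{[S],[L],[L']\}$, and $[L],[L']$ are not adjacent because $\{2\}\notin\F$. Their distance is therefore $c(s)+\max\{c(s),8\}>2s$.

Put $N'=Z\oplus N$ and $R=A\ltimes N'$. The vertex $[D_R]$ is joined to $[K_I]$ by an edge of length $\curv_R(K_I^\dagger)$. It suffices to show that this is less than $19$ when $1\in I$.

The exact complex $T=T^{\{2\}}$ is minimal and has rank $8$ in each degree. Its two cokernels are $M$ and $Z$. Hence $P^A_{N'}=2+16/(1-t)$, and
\[ \frac1{1-tP^A_{N'}}=\frac{1-t}{1-19t+2t^2} \]
has curvature less than $19$. The module $K_I^\dagger$ is graded, with $\Hom_k(C_I\otimes_AN',k)$ in weight $0$ and $C'=\Hom_k(C_I,k)$ in weight $1$. Here $C'$ is $C_{\{2\}}$ or $A$, so $\curv_A(C')\leq8$.

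The $k$-duals of $C_I\otimes_AM$ and $C_I\otimes_AZ$ are cycle modules of the exact complex $\Hom_k(C_I\otimes_AT,k)$. So each has a left resolution with all terms equal to $(C')^8$, and its Poincar\'e series is bounded coefficientwise by $8P^A_{C'}/(1-t)$. Thus both components of $K_I^\dagger$ have curvature at most $8$ over $A$. Lemma~\ref{poincare} now gives $\curv_R(K_I^\dagger)<19$.
\end{proof}

A local homomorphism $A\to R$ of Artinian rings has \emph{finite G-dimension} in the sense of~\cite{AF} when $D_A\lotimes_AR$ has bounded homology and the natural map $R\to\rhom_A(D_A,D_A\lotimes_AR)$ is an isomorphism. This holds whenever $R\in\Aus_{D_A}$, and in particular when $R$ is free over $A$.

\begin{thm} \label{compose}
Over every field there are local homomorphisms of algebras $\Lambda\to A\to R$ such that the first is flat, the second has finite G-dimension, and the composition has infinite G-dimension.
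\end{thm}

\begin{proof}
Take $n=2$ in~\ref{cube}, and put $\Lambda=\Lambda_1$, $M=M_{\{1\}}$ and $R=A\ltimes M$. The algebra $A$ is free over $\Lambda$. Since $D_A=C_{\{1,2\}}$, Proposition~\ref{select}(d) gives $R\in\Aus_{D_A}$. On the other hand $C_{\{1\}}=D_\Lambda\otimes_\Lambda A$, so for $i\geq1$
\[ \Tor_i^\Lambda(D_\Lambda,R)\cong\Tor_i^A(C_{\{1\}},M)\cong\HH_i(C_{\{1\}}\otimes_AT^{\{1\}}). \]
By Proposition~\ref{select}(c) and periodicity, this is nonzero for infinitely many $i$.
\end{proof}

\section{Examples} \label{secex}

The first example uses only Section~\ref{sectriv}. It is a ring of length $21$ with exactly six semidualizing complexes up to shift-isomorphism.

\begin{ex}
Let $B=k\ltimes k^2$ and $D=D_B$, and put $A=B\otimes B=B\ltimes B^2$. By Theorem~\ref{classify} the semidualizing $A$-modules are $A$, $D\otimes B$, $B\otimes D$ and $D\otimes D$. Let $\Delta$ be $B$, regarded as an $A$-module through the multiplication map.

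The module $\Delta$ is free over each tensor factor of $A$. By adjunction it lies in the Auslander classes of $D\otimes B$ and $B\otimes D$. It is not in that of $D\otimes D$. Indeed, $(D\otimes D)\lotimes_A\Delta\simeq D\lotimes_BD$, and $\Tor_2^B(D,D)\neq0$ because the first syzygy of $D$ is $k^3$. Theorem~\ref{classify}(c) gives
\[ |\s(A\ltimes(A\oplus\Delta))|=6. \]
\end{ex}

The second shows that transitivity cannot be dropped from the lower bound in~\cite[(1.2)]{Slow}, even for chains whose members are pairwise comparable.

\begin{ex}
Let $n\geq3$, and let $\F$ consist of $\emptyset$ and all intervals in $\{1,\dots,n\}$. For $R=A\ltimes N(\F,2)$, Theorem~\ref{realize} gives a chain
\[ [D_R]\tri[K_{\{1,\dots,n\}}]\tri\cdots\tri[K_{\{1,2\}}]\tri[K_{\{1\}}]\tri[R] \]
of length $n+1$ in which any two members are comparable. Yet
\[ |\s(R)|=n^2+n+2<2^{n+1}. \]
Transitivity fails explicitly: one has $[K_{\{3\}}^\dagger]\tri[K_{\{1,2\}}]\tri[K_{\{1\}}]$, while $[K_{\{3\}}^\dagger]$ and $[K_{\{1\}}]$ are not comparable because $\{1,3\}\notin\F$.
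\end{ex}

\end{document}
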